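\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\mathrm{d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hR}{\hat R}
\newcommand{\BR}{\boldsymbol{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A finite test for vanishing higher-order corrections]{A finite test for Einstein-Maxwell fields with vanishing higher-order corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuchynka and Ortaggio characterized the non-vacuum Einstein-Maxwell $p$-form solutions for which every higher-order correction vanishes. We prove that this property is decided by at most six explicit Lagrangians. These have four derivatives in dimension $D\le5$, and at most eight derivatives for arbitrary $D$ and $p$. In particular, a four- or five-dimensional solution that is unaffected by the four-derivative terms is unaffected to all orders. The same bounds on the order hold for gravity coupled to a collection of neutral scalars, forms and Yang-Mills fields. When the couplings may depend on a running scalar, four derivatives suffice in every dimension.
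\end{abstract}

\maketitle

\section{Introduction and summary}

Effective theories add to the Einstein-Maxwell action an infinite series of terms of increasing derivative order, and these normally deform an exact solution. Some solutions escape. Null electromagnetic fields solve non-linear electrodynamics \cite{Sch}, and plane waves survive higher-derivative and string corrections \cite{Des,Guv,HS}. Larger classes of ``universal'' metrics and test fields were found in \cite{CGHP,HPP,HOP}.

The coupled system was treated by Kuchynka and Ortaggio \cite[theorems 3.1 and 3.4]{KO}. For an Einstein-Maxwell $p$-form solution with $F\neq0$, they showed that all higher-order corrections vanish precisely when $g$ and $F$ have vanishing scalar invariants ($VSI$) and
\begin{equation}\label{KOcond}
 C_{acde}C_b{}^{cde}=0,\qquad \nabla_cF_{ad\dots e}\nabla^cF_b{}^{d\dots e}=0 .
\end{equation}
Kuchynka \cite{Kuc} extended this to Yang-Mills fields and gave analogous sufficient conditions in heterotic supergravity. Other work concerns weaker properties. Ortaggio \cite{Ort} studied four-dimensional solutions for which the corrections rescale the coupling constants, while for ``almost universal'' solutions a theory-dependent equation remains to be solved \cite{KMPP,GST1,GST2}.

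The necessity proofs in \cite{KO,Kuc} use one Lagrangian for each scalar invariant, hence infinitely many Lagrangians of unbounded order. They do not tell us at which order a solution outside the class is first corrected. One might expect that order to grow with $D$, as does the degree of the traces needed to test nilpotency of the curvature operator.

We show that it does not. Our main result (theorem~\ref{main}) says that \emph{if the corrections to Einstein's equations vanish up to order four for $D\le5$, or up to order eight for any $D$, then all corrections to all field equations vanish}. No algebraic type, symmetry or global condition is assumed. The matter may consist of any number of neutral scalars, forms and Yang-Mills fields. For a single Maxwell form, at most six minimally coupled Lagrangians are needed (theorem~\ref{EM}), and they replace the infinite hypothesis of \cite[theorem 3.1]{KO}. A similar test applies when the corrections are allowed to shift the cosmological constant (theorem~\ref{trace}).

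The proof does not go through the $VSI$ property. Four-derivative terms force the matter fields to be null and the spacetime to be Kundt. The main task is then to show that the wave surfaces are flat. They obey the vacuum equation of extremal horizons (cf.\ \cite{LSW,KL}), for which we prove local rigidity results. We take from \cite{KO} the device of multiplying an invariant by $F^2$, and from \cite{HPP} that of tracing the field equations. The Kundt property of pure radiation metrics in quadratic gravity was obtained for special Weyl types in \cite{MP} and in four dimensions in \cite{PPPS}. The sufficiency part of the theorem follows \cite{KO,Kuc} closely; the new content is the finite test.

Section~\ref{sec_theories} describes the theories and lists the test Lagrangians. Section~\ref{sec_main} contains the theorems and their proofs. Section~\ref{sec_disc} gives the form of the solutions and discusses how sharp the bounds are. The technical lemmas are collected in four appendices.

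\subsection*{Notation}
All fields are smooth and all arguments are local. The signature is $(-+\dots+)$, with $[\nabla_a,\nabla_b]v_c=R_{abc}{}^dv_d$ and $R_{ac}=R_{abc}{}^b$. We write $\BR$ for the Riemann tensor and $C$ for the Weyl tensor. In a null frame $(\ell,n,m_i)$ with $\ell\cdot n=1$, the indices $0,1,i$ denote contraction with $\ell,n,m_i$, and repeated indices $i,j,\dots$ are summed. The boost weight (b.w.) of a component is its number of indices $0$ minus its number of indices $1$. The boost order of a tensor is the largest b.w.\ of a non-zero component \cite{OPP}. A form of negative boost order is called null.

\section{Higher-order theories of gravity and matter}\label{sec_theories}

\subsection{The two-derivative theory}
Let $D\ge3$. The matter fields are scalars $\phi^I$, abelian form potentials, and Yang-Mills connections of compact semisimple groups. The scalars and the form potentials are neutral, and any of the three kinds may be absent.

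From these fields one builds, without using the metric, finitely many field strengths $F^A$ of degrees $1\le p_A\le D-1$. Each $F^A$ is either a real gauge-invariant form or a Yang-Mills curvature multiplied by a non-zero function of $\phi$. Positive kinetic matrices are absorbed into the $F^A$, and each $\de\phi^I$ is a linear combination of the 1-forms $F^A$ with $\phi$-dependent coefficients. On Lie algebra-valued tensors, $\nabla$ and $\de$ are gauge covariant.

Let $\langle\,,\rangle$ be the usual inner product of forms, combined with a positive invariant product on the Lie algebra. Put
\begin{equation}
 J=\sum_A\langle F^A,F^A\rangle,\qquad T^A_{ab}=\langle\iota_aF^A,\iota_bF^A\rangle,\qquad T_{ab}=\sum_AT^A_{ab}.
\end{equation}
We consider the Lagrangian $R-2V(\phi)-J$, possibly with metric-independent Chern-Simons terms, and assume that its field equations and Bianchi identities take the form
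\begin{gather}
 R_{ab}-\tfrac12Rg_{ab}+Vg_{ab}=T_{ab}-\tfrac12Jg_{ab},\label{Einstein}\\
 \de F^A=Q^A,\qquad \de{\star F^A}=\tilde Q^A+v^A(\phi)\,{\star1}.\label{matter}
\end{gather}
Here $Q^A$ and $\tilde Q^A$ are sums of wedge products of at least two field strengths or their duals, with $\phi$-dependent coefficients. The term $v^A$ comes from the potential and occurs only for $p_A=1$.

\begin{remark}[Theories covered]
The Einstein-Maxwell theory of \cite{KO} has one abelian $F$, no $\phi^I$, and $V=\Lambda$. Einstein-Yang-Mills and Einstein-Maxwell-dilaton theory are also covered, as are the bosonic sectors of eleven-dimensional and massless type IIA supergravity (the latter in the Einstein frame).
\end{remark}

\subsection{Corrections to the field equations}
As in \cite{KO}, the factors $\nabla^{(k)}\BR$ and $\nabla^{(k)}F^A$ have \emph{order} $k+2$ and $k+1$. Functions of $\phi$ have order zero. A \emph{correction} $L$ is a sum of gauge-invariant scalar monomials of order greater than two in these factors, contracted with the metric and possibly the volume element. It \emph{vanishes on a solution} if all its Euler-Lagrange expressions vanish there. Its contribution to Einstein's equations is
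\begin{equation}
 E_{ab}[L]=\frac1{\sqrt{-g}}\frac{\delta(\sqrt{-g}\,L)}{\delta g^{ab}} .
\end{equation}

For metrics with $R=0$ we have the standard formulae
\begin{align}
 E_{ab}[R_{cd}R^{cd}]&=\Box R_{ab}+2R_{acbd}R^{cd}-\tfrac12g_{ab}R_{cd}R^{cd},\label{Ric2}\\
 E_{ab}[\mathcal G]&=2R_{acde}R_b{}^{cde}-4R_{acbd}R^{cd}-4R_{ac}R_b{}^c-\tfrac12g_{ab}\,\mathcal G,\label{GB}
\end{align}
where $\mathcal G=R_{cdef}R^{cdef}-4R_{cd}R^{cd}$. Also, if $L\mapsto e^{-w\sigma}L$ under $g\mapsto e^{\sigma}g$ for every function $\sigma$, then varying $\sigma$ gives
\begin{equation}\label{weight}
 g^{ab}E_{ab}[L]=(w-D/2)L .
\end{equation}

\subsection{The test Lagrangians}
Let $Y_{ab}=R_{acbd}R^{cd}$. Define a totally symmetric tensor $B$, a relative of the Bel-Robinson tensor (cf.\ \cite{Sen}), by
\begin{equation}\label{Bdef}
 B_{abcd}v^av^bv^cv^d=\mathcal E_{ab}\mathcal E^{ab},\qquad \mathcal E_{ab}=C_{acbd}v^cv^d .
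\end{equation}
In every dimension, the \emph{test Lagrangians} include
\begin{equation}\label{tests}
 J^2,\qquad JR,\qquad R_{ab}R^{ab},\qquad R_{abcd}R^{abcd}.
\end{equation}
For $D=3$ and $D=5$ there are no others. In the remaining dimensions we add
\begin{equation}\label{extra}
\begin{aligned}
 &T^A_{ab}T^{A'ab},\quad R^{ab}T^A_{ab}\quad\text{for all }A,A' &\qquad&(D=4),\\
 &B_{abcd}B^{abcd} &&(D\ge6,\ D\neq8),\\
 &Y_{ab}R^{ab},\quad Y_{ab}Y^{ab} &&(D=8).
\end{aligned}
\end{equation}

\section{Finitely many corrections decide all the others}\label{sec_main}

\subsection{General matter content}

\begin{theorem}[Finite test]\label{main}
Consider a solution of \eqref{Einstein}, \eqref{matter} such that at each point at least one $F^A$ is non-zero. Let $N=4$ if $D\le5$ and $N=8$ if $D\ge6$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Every correction vanishes on the solution.
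\item $E_{ab}[L]=0$ for every correction $L$ of order at most $N$.
\item $E_{ab}[L]=0$ for each of the test Lagrangians \eqref{tests}, \eqref{extra}.
\item Near each point there is a null gradient $\ell=\de u\neq0$ with $\nabla_a\ell_b\propto\ell_a\ell_b$, such that $\BR$ and all $F^A$ have negative boost order and
\begin{equation}\label{cond}
 C_{acde}C_b{}^{cde}=0,\qquad \nabla_vF^A=0\quad\text{whenever } v\cdot\ell=0 .
\end{equation}
\end{enumerate}
If one of the scalars $\phi$ has $\de\phi\neq0$ on a dense set, one may take $N=4$ in every dimension. For $D\ge6$ the Lagrangians \eqref{extra} are then replaced by $\phi R_{abcd}R^{abcd}$ and $\phi^2R_{abcd}R^{abcd}$.
\end{theorem}

\begin{remark}
Under (iv), all scalar invariants of positive order vanish (appendix~\ref{app_bw}). If a Lagrangian is an analytic function of such invariants, only the linear part of its Taylor series therefore contributes to the field equations \cite[appendix~A]{KO}. Thus (i) extends to the non-polynomial corrections considered in \cite{KO}.
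\end{remark}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). We prove that (iii) implies (iv) in four steps.

\emph{Step 1: the matter fields are null.} We have $E_{ab}[J^2]=2JT_{ab}-\frac12J^2g_{ab}$. By lemma~\ref{null}(a), at each point there is a null vector $k$ with $T_{ab}k^ak^b>0$. Hence $J=0$ everywhere. It follows that
\begin{equation}\label{mult}
 E_{ab}[JI]=I\,T_{ab}
\end{equation}
for any invariant $I$. The test $JR$ thus gives $R=0$, and \eqref{Einstein} becomes $R_{ab}=T_{ab}-Vg_{ab}$.

If $D\neq4$, the trace of \eqref{Ric2} gives $R_{ab}R^{ab}=0$.

If $D=4$, apply \eqref{weight} to $T^A_{ab}T^{A'ab}$, which has $w=p_A+p_{A'}$. This shows that the invariant vanishes unless $p_A=p_{A'}=1$. In that case it equals $s^2$, with $s=\langle F^A,F^{A'}\rangle$, and its variation is $2sF^A_{(a}F^{A'}_{b)}-\frac12s^2g_{ab}$. The first term has rank at most two, so $s=0$. Summing over $A,A'$ gives $T_{ab}T^{ab}=0$.

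In both cases lemma~\ref{null}(b) applies. All $F^A$ are null with respect to one direction, and $T_{ab}=k_ak_b$ for a null vector $k\neq0$. Since $R=0$, we get $V=0$ and $R_{ab}=k_ak_b$.

\emph{Step 2: the spacetime is Kundt.} This follows from \eqref{Ric2} and lemma~\ref{kundt}, so we may use the notation of appendix~\ref{app_kundt}. There $\ell=\de u$ is parallel to $k$, and the wave surfaces carry a metric $\gamma$ with curvature $\hR_{ijkl}$ and a 1-form $X$ satisfying \eqref{horizon}. Further,
\[
 F^A=\ell\wedge f^A,\qquad R_{ab}=\Gamma\ell_a\ell_b,\qquad \Gamma=\sum_A|f^A|^2>0 .
\]
By lemma~\ref{variations}, the test $R_{ab}R^{ab}$ reduces to
\begin{equation}\label{LG}
 \Delta_X\Gamma=0,
\end{equation}
with the operator $\Delta_X$ defined in \eqref{DX}.

\emph{Step 3: the wave surfaces are flat.} For $D=3$ there is nothing to prove.

Let $D=4$, and work where a given $F^A$ is non-zero. By lemma~\ref{variations}, the test $R^{ab}T^A_{ab}$ gives $\Delta_X|f^A|^2=0$. If $p_A=2$, lemma~\ref{bochner} gives $X=0$. If $p_A=1$ or $3$, then $f^A$ is a closed 0-form or a co-closed 2-form on the wave surface, so $|f^A|^2$ is constant there. Hence $\dv X=0$, and lemma~\ref{two} gives $X=0$. In either case \eqref{horizon} shows that $\gamma$ is flat.

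Let $D\ge5$. The last two tests in \eqref{tests} give $E_{ab}[\mathcal G]=0$. The trace of \eqref{GB} then yields $\mathcal G=0$, and by \eqref{Rll} what remains is
\begin{equation}\label{P}
 R_{acde}R_b{}^{cde}=-\hR\,\Gamma\,\ell_a\ell_b .
\end{equation}
By lemma~\ref{curv}, the b.w.\ $0$ components of this equation are
\begin{equation}\label{GB0}
 \hR_{iklm}\hR_{jklm}+\hR_{ik}\hR_{jk}=3\Omega_{ik}\Omega_{jk},\qquad
 \hR^2+\hR_{ij}\hR_{ij}=3\Omega_{ij}\Omega_{ij},
\end{equation}
where $\Omega_{ij}=\DD_{[i}X_{j]}$. Subtracting the second equation from the trace of the first gives
\begin{equation}\label{norm}
 \hR_{ijkl}\hR_{ijkl}=\hR^2 .
\end{equation}
There are now four cases.
\begin{itemize}
\item If $D=5$, then $\gamma$ is flat by lemma~\ref{three}.

\item If $D\ge6$ and $D\neq8$, then \eqref{weight} with $w=4$ gives $B_{abcd}B^{abcd}=0$. By lemmas~\ref{curv} and \ref{bel}, the Weyl tensor has negative boost order. So has the Ricci tensor, whence $\hR_{ijkl}=R_{ijkl}=0$.

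\item If $D=8$, lemma~\ref{variations} gives $\Delta_X(\hR\Gamma)=\Delta_X(\hR^2\Gamma)=0$. Together with \eqref{LG}, the identity
\[
 \Delta_X(\hR^2\Gamma)-2\hR\,\Delta_X(\hR\Gamma)+\hR^2\Delta_X\Gamma=2\Gamma|\DD\hR|^2
\]
shows that $\hR$ is constant on each wave surface. Then $\gamma$ is flat by lemma~\ref{six}.

\item Suppose the tests with a running scalar are used instead. Take a point $x$ with $\de\phi\neq0$ and consider $L=(\phi-\phi(x))^2R_{abcd}R^{abcd}$, a linear combination of the tests. The prefactor and its first derivative vanish at $x$. Hence $E_{ab}[L]$ is there a non-zero multiple of $R_{acbd}\nabla^c\phi\nabla^d\phi$. Step~1 gives $\de\phi\propto\ell$, so $\hR(x)=0$ by \eqref{Rll}. By continuity and \eqref{norm}, $\gamma$ is flat.
\end{itemize}

\emph{Step 4: the remaining conditions.} Since $\gamma$ is flat, lemma~\ref{bochner} expresses \eqref{LG} as a sum of squares. It follows that $X=0$ and $\DD f^A=0$ for all $A$. Then \eqref{dl} gives $\nabla_a\ell_b\propto\ell_a\ell_b$, and \eqref{bw0} shows that $\BR$ has negative boost order. The second condition in \eqref{cond} follows from \eqref{dF}.

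By b.w.\ counting, $C_{acde}C_b{}^{cde}=R_{acde}R_b{}^{cde}$. For $D\ge5$ this vanishes by \eqref{P}. For $D=4$ it is identically proportional to $g_{ab}$, and hence zero. For $D=3$ the Weyl tensor vanishes. This proves (iv).

\smallskip
It remains to show that (iv) implies (i). We use the facts (K1)--(K3) recalled in appendix~\ref{app_bw}. Let $L$ be a monomial of order $q>2$. Vary it treating $g$, the $F^A$, the $\phi^I$ and the connections inside covariant derivatives as independent. By the chain rule, it is enough that all these variational derivatives vanish. They are a symmetric tensor of order $q$, forms of order $q-1\ge2$, and scalars of order $q$.

By (K1) and lemma~\ref{balanced}, $F^A$ and $\nabla^{(k)}\BR$ have boost order at most $-1$, and $\nabla^{(k)}F^A$ has boost order at most $-2$ for $k\ge1$. The scalars therefore vanish. A form has no components of b.w.\ below $-1$. A form of order at least two must thus be linear in some $\nabla^{(k)}\BR$, and it vanishes by (K1).

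A rank-2 tensor has no components of b.w.\ below $-2$, and products of two undifferentiated field strengths have order two. The only possible terms of $E_{ab}[L]$ that contain a field strength are therefore contractions of $\nabla^{(k)}F^A$ with $k\ge2$, or of $F^A\otimes\nabla^{(k)}\BR$. Gauge invariance excludes Yang-Mills curvatures from such terms, and a volume element can be absorbed by replacing $F^A$ with $\star F^A$. These terms vanish by (K3).

Terms without a field strength arise only from $L=c(\phi)I$ with $I$ a curvature invariant, and they sum to $c(\phi)E_{ab}[I]$. By (iv) and \eqref{Einstein}, $R_{ab}=\Gamma(u)\ell_a\ell_b$ with $\Gamma>0$. Hence $(g,\sqrt\Gamma\,\de u)$ is a $VSI$ Einstein-Maxwell solution with $p=1$ that satisfies \eqref{KOcond}. Theorem~3.1 of \cite{KO}, quoted in the introduction, gives $E_{ab}[I]=0$.
\end{proof}

\subsection{A single field and minimally coupled theories}
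Some of the test Lagrangians couple matter to curvature. For a single field these can be avoided.

\begin{theorem}[Einstein-Maxwell and Einstein-Yang-Mills fields]\label{EM}
Let $(g,F)$ solve the Einstein-Maxwell $p$-form equations or the Einstein-Yang-Mills equations, with any cosmological constant and with $F$ nowhere zero. All corrections vanish on $(g,F)$ if and only if $E_{ab}[L]=0$ for
\[
 L=J^2,\quad R^2,\quad R_{ab}R^{ab}
\]
and for the following further Lagrangians:
\[
\begin{array}{ll}
 D=3: & \text{none};\\
 D=4: & T_{ab}T^{ab};\\
 D=5: & R_{abcd}R^{abcd};\\
 D\ge6,\ D\neq8: & R_{abcd}R^{abcd},\quad B_{abcd}B^{abcd};\\
 D=8: & R_{abcd}R^{abcd},\quad Y_{ab}R^{ab},\quad Y_{ab}Y^{ab}.
\end{array}
\]
\end{theorem}

\begin{proof}
The test $J^2$ gives $J=0$ as before. Now $T^a{}_a=pJ=0$, so $R$ is constant by \eqref{Einstein}. Then $E_{ab}[R^2]=2RR_{ab}-\frac12R^2g_{ab}$, and contraction with a null $k$ for which $T_{ab}k^ak^b>0$ gives $R=0$. This replaces the test $JR$. For $D=4$, the test $R^{ab}T_{ab}$ served only to give $\Delta_X|f|^2=0$, which is now \eqref{LG}. Finally, $R_{abcd}R^{abcd}$ was not used for $D\le4$. The proof of theorem~\ref{main} therefore applies.
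\end{proof}

For ordinary electromagnetism ($D=4$, $p=2$), the list is equivalent to the two quartic Euler-Heisenberg invariants together with the two terms of quadratic gravity.

\subsection{Corrections proportional to the metric}
In vacuum, one distinguishes metrics whose corrections vanish from those whose corrections are multiples of $g_{ab}$ \cite{CGHP}. With non-zero matter fields the two notions coincide, and this too is visible at bounded order.

\begin{theorem}\label{trace}
Under the assumptions of theorem~\ref{main}, suppose that $E_{ab}[L]\propto g_{ab}$ for every correction of order at most ten. Then every correction vanishes on the solution.
\end{theorem}

\begin{proof}
Contraction with null vectors still gives $J=0$. By \eqref{mult}, it also shows that $R$, $R_{ab}R^{ab}$, $R_{abcd}R^{abcd}$ and $B_{abcd}B^{abcd}$ vanish. The tensors \eqref{Ric2} and \eqref{GB} are thus traceless, and hence zero. Steps 1--4 now apply, with lemma~\ref{null}(b) used for $R_{ab}$ and with flatness supplied by lemma~\ref{bel} for every $D\ge4$.
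\end{proof}

\section{Form of the solutions and discussion}\label{sec_disc}

We saw that the metric of any solution in theorem~\ref{main} also belongs to a $p=1$ solution of \cite{KO}. By section~4 of that paper and $\DD f^A=0$, there are local coordinates and a gauge in which
\begin{gather*}
 \de s^2=2\de u\left[\de r+\big(rH^{(1)}(u,x)+H^{(0)}(u,x)\big)\de u+W_i(u,x)\de x^i\right]+\de x^i\de x^i,\\
 F^A=\de u\wedge f^A(u),\qquad \phi^I=\phi^I(u).
\end{gather*}
The metric functions obey the equations given there, with source $\sum_A|f^A(u)|^2$. Every solution with non-zero matter that is not locally of this kind receives a non-zero correction to Einstein's equations from one of the test Lagrangians.

\begin{remark}[Order four cannot be lowered]
For a Maxwell 2-form in $D=4$ or $5$, all scalar monomials of order three vanish identically. The Reissner-Nordstr\"om solution thus passes every test of order three, although $J\neq0$.
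\end{remark}

\begin{remark}[Matter is essential]
The four-dimensional Schwarzschild metric with $F=0$ passes all the tests in theorem~\ref{EM}. By \eqref{weight}, it is nevertheless corrected by the cubic Weyl invariant.
\end{remark}

\begin{remark}[What is not proved]
Each test Lagrangian is imposed separately. We make no claim about solutions for which only one particular linear combination, such as the leading term of a given effective action, has vanishing variation. Nor do we know whether eight is the least possible order for $D\ge6$ without a running scalar. The proof shows that order four suffices in any dimension in which \eqref{horizon} and \eqref{GB0} force $\gamma$ to be flat.
\end{remark}

\appendix

\section{Two algebraic lemmas}

\begin{lemma}\label{null}
Let $F^A$ be forms of degrees $1\le p_A\le D-1$ at a point, not all zero.
\begin{enumerate}[label=(\alph*)]
\item $T_{ab}k^ak^b\ge0$ for all null $k$, with strict inequality for some $k$.
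\item If $Z=T+\lambda g$ satisfies $Z_{ab}Z^{ab}=0$, then $\lambda=0$ and $T_{ab}=k_ak_b$ for a null $k\neq0$, with respect to which all $F^A$ are null.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a null frame with $\ell=k$, the number $T^A_{ab}k^ak^b$ is the sum of the squares of the b.w.\ $+1$ components of $F^A$. It vanishes iff $k\wedge\iota_kF^A=0$. Suppose this holds for all null $k$. A quadratic polynomial that vanishes on the null cone is a multiple of $g(v,v)$, so $v\wedge\iota_vF^A=g(v,v)G$ for all $v$, with a fixed form $G$. Wedging with $v$ gives $v\wedge G=0$ for all non-null $v$, so $G=0$ because $p_A<D$. Taking the trace over $v$ gives $p_AF^A=DG=0$. This cannot hold for every $A$.

(b) Suppose first that $Z(k,k)>0$ for all null $k\neq0$. Then $Z(v,v)$ tends to $+\infty$ at infinity on the unit timelike hyperboloid, and so attains a minimum there. The minimum is a timelike eigenvector. Hence $Z$ is diagonal in an orthonormal frame, and $Z_{ab}Z^{ab}=0$ forces $Z=0$, a contradiction.

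Thus $T(\ell,\ell)=0$ for some null $\ell\neq0$. All $F^A$, and therefore $Z$, have boost order at most zero, so $Z_{ab}Z^{ab}=2Z_{01}^2+Z_{ij}Z_{ij}$. The b.w.\ $0$ part of $Z$ must vanish. This says that the tensor $T$ formed from the b.w.\ $0$ parts of the $F^A$ equals $-\lambda g$. By (a), those parts vanish, and $\lambda=0$. The $F^A$ are then null, and $T$ is a positive multiple of $\ell\otimes\ell$.
\end{proof}

\begin{lemma}\label{bel}
If the Weyl tensor has boost order at most zero and $B_{abcd}B^{abcd}=0$, then it has negative boost order.
\end{lemma}

\begin{proof}
Only the b.w.\ $0$ part of $C$ contributes to the invariant, so we may replace $C$ by that part. Every non-zero component of $B$ then has as many indices $0$ as indices $1$. Raising all indices exchanges $0$ and $1$, which leaves such a component unchanged by total symmetry. Thus $B_{abcd}B^{abcd}$ is a sum of squares, and $B=0$.

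For timelike $v$, the tensor $\mathcal E_{ab}$ in \eqref{Bdef} is orthogonal to $v$, so $\mathcal E_{ab}\mathcal E^{ab}=0$ implies $\mathcal E_{ab}=0$. Being polynomial in $v$, it vanishes for all $v$. The curvature symmetries now give $C=0$.
\end{proof}

\section{Kundt spacetimes with null matter fields}\label{app_kundt}

\begin{lemma}[cf.\ \cite{MP,PPPS}]\label{kundt}
Let $R_{ab}=k_ak_b$ with $k\neq0$ null, and let $\Box R_{ab}+2R_{acbd}R^{cd}=0$. Then $k$ is geodesic and has no expansion, shear or twist.
\end{lemma}

\begin{proof}
The contracted Bianchi identity gives $k^a\nabla_ak_b\propto k_b$. Contract the assumed equation with $m_i^am_i^b$ in a frame with $\ell=k$. The curvature term gives $2R_{cd}k^ck^d=0$. The first term gives $2\sum_{i,j}(m_i^am_j^c\nabla_ck_a)^2$, because $k$ is geodesic. Hence the optical matrix vanishes.
\end{proof}

In the rest of this appendix, $g$ is a Kundt metric with $R_{ab}=\Gamma\ell_a\ell_b$. In standard coordinates \cite{PZ},
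\[
 \de s^2=2\de u\,(\de r+H\de u+W_\alpha\de x^\alpha)+\gamma_{\alpha\beta}(u,x)\de x^\alpha\de x^\beta,\qquad \ell=\de u .
\]
The \emph{wave surfaces} are the surfaces of constant $u$ and $r$, and we take the $m_i$ tangent to them. The connection of $\gamma$ is $\DD$, and its curvature tensors carry a hat. Put $X=\partial_rW_\alpha\,\de x^\alpha$ and $\Omega_{ij}=\DD_{[i}X_{j]}$. Then
\begin{equation}\label{dl}
 \nabla_a\ell_b=\tfrac12\partial_rg_{ab}=\ell_{(a}Z_{b)},\qquad Z=X+(\partial_rH)\,\ell .
\end{equation}

\begin{lemma}\label{curv}
The Riemann tensor has boost order at most zero, and on each wave surface
\begin{equation}\label{horizon}
 \DD_iX_j=\tfrac12X_iX_j-\hR_{ij}+\Omega_{ij}.
\end{equation}
The b.w.\ $0$ components are
\begin{equation}\label{bw0}
 R_{ijkl}=\hR_{ijkl},\quad R_{ij10}=\Omega_{ij},\quad R_{i1j0}=\tfrac12(\Omega_{ij}-\hR_{ij}),\quad R_{0101}=-\tfrac12\hR .
\end{equation}
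Consequently
\begin{equation}\label{Rll}
 R_{acbd}\ell^c\ell^d=-\tfrac12\hR\,\ell_a\ell_b ,
\end{equation}
and $P_{ab}=R_{acde}R_b{}^{cde}$ satisfies
\[
 P_{ij}=\hR_{iklm}\hR_{jklm}+\hR_{ik}\hR_{jk}-3\Omega_{ik}\Omega_{jk},\qquad
 2P_{01}=\hR^2+\hR_{ij}\hR_{ij}-3\Omega_{ij}\Omega_{ij}.
\]
\end{lemma}

Equation \eqref{horizon} is known \cite{PZ,LSW}. We rederive it to fix the signs.

\begin{proof}
The Ricci identity and \eqref{dl} give
\[
 R_{abcd}\ell^d=\tfrac12(\ell_bM_{ac}-\ell_aM_{bc})+\nabla_{[a}Z_{b]}\,\ell_c,\qquad M_{ac}=\nabla_aZ_c-\tfrac12Z_aZ_c .
\]
Hence $R_{0i0j}=R_{ijk0}=0$. The remaining component of positive b.w.\ is $R_{0i10}=R_{0i}=0$.

The second fundamental form of a wave surface takes values along $\ell$, and $Z\cdot\ell=0$. Thus $R_{ijkl}=\hR_{ijkl}$ by the Gauss equation, and $\nabla_iZ_j=\DD_iX_j$. The formula above now gives $R_{ij10}=\Omega_{ij}$ and
\[
 \Phi_{ij}\equiv R_{i1j0}=\tfrac12\DD_iX_j-\tfrac14X_iX_j .
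\]
The equations $0=R_{ij}=\hR_{ij}+2\Phi_{(ij)}$ and $0=R_{01}=\Phi_{ii}-R_{0101}$ yield \eqref{horizon} and \eqref{bw0}. The left side of \eqref{Rll} has boost order at most $-2$, so it equals $R_{1010}\ell_a\ell_b$. Finally, substitute \eqref{bw0} into
\begin{align*}
 P_{ij}&=R_{iklm}R_{jklm}-2R_{ik10}R_{jk10}+2(\Phi_{ik}\Phi_{kj}+\Phi_{jk}\Phi_{ki}),\\
 P_{01}&=2(R_{0101})^2-R_{ij10}R_{ij10}+2\Phi_{ij}\Phi_{ji}.\qedhere
\end{align*}
\end{proof}

Now let all $F^A$ be null and satisfy \eqref{matter}. Then $F^A=\de u\wedge f^A$ and $\star F^A=\pm\de u\wedge\star_\gamma f^A$, where $f^A$ involves only the $\de x^\alpha$. In particular $Q^A=\tilde Q^A=0$. Each Yang-Mills connection is flat on the hypersurfaces of constant $u$, so locally it can be gauged to $a\,\de u$. Here $\partial_ra=0$, because $F_{ru}=0$. In this gauge the connection drops out of \eqref{matter}, which gives $\partial_rf^A=0$ and says that $f^A$ is closed and co-closed on each wave surface. (For $p_A=1$ co-closedness is vacuous, so $v^A$ plays no role.) From \eqref{dl} we also obtain
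\begin{equation}\label{dF}
 \nabla_\ell F^A=0,\qquad \nabla_{m_i}F^A=\ell\wedge\big(\DD_if^A+\tfrac12X_if^A\big).
\end{equation}

For a function $\psi$ with $\partial_r\psi=0$, define
\begin{equation}\label{DX}
 \Delta_X\psi=\DD_i(\DD_i\psi+X_i\psi)=\DD_i\DD_i\psi+X_i\DD_i\psi+\big(\tfrac12|X|^2-\hR\big)\psi .
\end{equation}
The second form uses the trace of \eqref{horizon}. The same operator appears in the rigidity theory of compact extremal horizons \cite{DL}.

\begin{lemma}\label{variations}
For $L=R_{ab}R^{ab}$, $R^{ab}T^A_{ab}$, $Y_{ab}R^{ab}$ and $Y_{ab}Y^{ab}$, one has $E_{ab}[L]=\frac12(\Delta_X\psi)\ell_a\ell_b$ with, respectively,
\[
 \psi=2\Gamma,\qquad |f^A|^2,\qquad -\hR\,\Gamma,\qquad \tfrac12\hR^2\Gamma .
\]
\end{lemma}

\begin{proof}
Regard $L$ as an algebraic function of $g^{ab}$, $F^A$, $R_{ab}$ and $R_{abcd}$. On the solution, $L$ and its partial derivatives with respect to $g^{ab}$ and $R_{abcd}$ have boost order at most $-4$. They vanish, since tensors with those symmetries have no components of b.w.\ below $-2$.

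By \eqref{Rll}, $\partial L/\partial R_{ab}=\psi\ell^a\ell^b$ with the stated $\psi$. This tensor is traceless, divergence-free, and annihilated by contraction with the Ricci tensor. The usual formula for $\delta R_{ab}$ therefore gives
\[
 2E_{ab}[L]=\Box(\psi\ell_a\ell_b)+2\psi R_{acbd}\ell^c\ell^d .
\]
The form of the metric gives $\Box\psi=\DD_i\DD_i\psi-X_i\DD_i\psi$, and \eqref{dl} gives
\[
 \nabla^c\psi\,\nabla_c\ell_a=\tfrac12(X_i\DD_i\psi)\ell_a,\qquad
 \nabla_c\ell_a\nabla^c\ell_b=\tfrac14|X|^2\ell_a\ell_b .
\]
Also $\Box\ell_a=R_{ab}\ell^b=0$, since $\ell$ is closed and divergence-free. Adding the terms and using \eqref{Rll} yields \eqref{DX}.
\end{proof}

\begin{lemma}\label{bochner}
Let $f$ be closed and co-closed on a wave surface. Suppose that $\gamma$ is flat, or that $f$ is a 1-form and $D=4$. Then
\[
 \Delta_X|f|^2=2\sum_i\big|\DD_if+\tfrac12X_if\big|^2 .
\]
At any point where this vanishes and $f\neq0$, one has $X=0$ and $\DD f=0$.
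\end{lemma}

\begin{proof}
Bochner's formula gives $\DD_i\DD_i|f|^2=2|\DD f|^2+\hR|f|^2$ in both cases. Substituting this in \eqref{DX} proves the identity. If $\DD_if=-\frac12X_if$, closedness and co-closedness give $X\wedge f=0$ and $\iota_Xf=0$. Hence $|X|^2f=\iota_X(X\wedge f)+X\wedge\iota_Xf=0$.
\end{proof}

\section{Local rigidity of the wave surfaces}

In this appendix $(\gamma,X)$ is any local Riemannian solution of \eqref{horizon}. Insert \eqref{horizon} into the Ricci identity $\DD_j\DD_iX_j-\DD_i\DD_jX_j=\hR_{ij}X_j$ and use the contracted Bianchi identity. This gives the integrability condition (cf.\ \cite{KL})
\begin{equation}\label{int1}
 2\DD_j\Omega_{ij}+\DD_i\hR=\hR_{ij}X_j+\hR X_i+3\Omega_{ij}X_j .
\end{equation}
Now take its divergence. We have $\DD_i\DD_j\Omega_{ij}=0$, and we eliminate $\DD_iX_j$ by \eqref{horizon} and $X_i\DD_j\Omega_{ij}$ by \eqref{int1}. The result is
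\begin{equation}\label{int2}
 \DD_i\DD_i\hR-3X_i\DD_i\hR+\hR_{ij}X_iX_j+\hR|X|^2=3\Omega_{ij}\Omega_{ij}-\hR_{ij}\hR_{ij}-\hR^2 .
\end{equation}

\begin{lemma}[Dimension two]\label{two}
If $\gamma$ is two-dimensional and $\dv X=0$, then $X=0$.
\end{lemma}

\begin{proof}
Suppose $a=|X|>0$ on an open set. Take an orthonormal frame with $e_1=X/a$, and put $\omega=\Omega(e_1,e_2)$. The trace of \eqref{horizon} gives $\hR=a^2/2$, so
\[
 \DD_{e_1}X=\tfrac14a^2e_1+\omega e_2,\qquad \DD_{e_2}X=-\omega e_1-\tfrac14a^2e_2 .
\]
It follows that
\[
 e_1(a)=\tfrac14a^2,\qquad e_2(a)=-\omega,\qquad [e_1,e_2]=-\frac\omega a\,e_1+\frac a4\,e_2 .
\]
Equation \eqref{int1} becomes $e_1(\omega)=a\omega$ and $e_2(\omega)=a^3/4$. Applying the commutator to $\omega$ gives $16\omega^2=a^4$. Differentiating this along $e_1$ gives $32\omega^2=a^4$. Hence $a=0$, a contradiction.
\end{proof}

\begin{lemma}[Dimension three]\label{three}
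If $\gamma$ is three-dimensional and \eqref{GB0} holds, then $\gamma$ is flat.
\end{lemma}

\begin{proof}
By \eqref{GB0} it is enough to show $\Omega=0$. Suppose that on an open set $\Omega_{ij}=\omega\epsilon_{ijk}e_k$, with $\omega\neq0$ and $|e|=1$. Contracting \eqref{GB0} with $e_ie_j$ gives $e_i\hR_{iklm}=0$. Thus $\hR_{ij}=K(\delta_{ij}-e_ie_j)$ for some function $K$, and \eqref{GB0} gives $K^2=\omega^2$. Choose the sign of $e$ so that $\omega=K$.

The contracted Bianchi identity gives $\DD_ee=0$ and $e(K)=-\theta K$, where $\theta=\dv e$. In particular $\curl e=\beta e$ for some function $\beta$. With $U=2\DD K-3KX$, equation \eqref{int1} reads
\[
 U+U\times e+K(2\beta+X\cdot e)\,e=0 .
\]
Its part orthogonal to $e$ shows that $U$ is parallel to $e$. Its component along $e$ gives $X\cdot e=\beta-\theta$. Therefore
\[
 X=\tfrac23\DD\ln|K|+\mu e,\qquad \mu=\beta-\tfrac13\theta .
\]
By the definition of $\Omega$, $\curl X=2Ke$. This gives $\mu\beta=2K\neq0$ and $\DD\mu=\nu e$ for some $\nu$. Since $0=e\cdot\curl(\nu e)=\nu\beta$, the function $\mu$ is a non-zero constant. Hence
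\[
 e(\beta)=-\theta\beta,\qquad \theta=3(\beta-\mu),\qquad X\cdot e=3\mu-2\beta .
\]
The $ee$ component of \eqref{horizon} is $e(X\cdot e)=\frac12(X\cdot e)^2$, which now reduces to $8\beta^2=9\mu^2$. So $\beta$ is a non-zero constant. Then $\theta=0$ and $\beta=\mu$, which contradicts $8\beta^2=9\mu^2$.
\end{proof}

\begin{lemma}[Dimension six]\label{six}
If $\gamma$ is six-dimensional, \eqref{GB0} holds and $\hR$ is constant, then $\gamma$ is flat.
\end{lemma}

\begin{proof}
By \eqref{norm} it is enough to show $\hR=0$. Otherwise, \eqref{horizon} shows that $X\neq0$ at some point. There, \eqref{int2} and \eqref{GB0} give $\hR_{ij}X_iX_j=-\hR|X|^2$. In an orthonormal frame containing $X/|X|$, one diagonal entry of $\hR_{ij}$ is thus $-\hR$, and the other five sum to $2\hR$. So $\hR_{ij}\hR_{ij}\ge\frac95\hR^2$. Dropping the Weyl part in the orthogonal decomposition of the curvature of $\gamma$, we find
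\[
 \hR_{ijkl}\hR_{ijkl}\ge\hR_{ij}\hR_{ij}-\tfrac1{10}\hR^2\ge\tfrac{17}{10}\hR^2 .
\]
This contradicts \eqref{norm}.
\end{proof}

\section{Boost orders of covariant derivatives}\label{app_bw}

Use a frame parallelly transported along $\ell$. A tensor is \emph{1-balanced} \cite{HPP} if its components of b.w.\ $b$ vanish for $b>-2$ and are polynomials in $r$ of degree at most $-b-2$ otherwise. The following facts hold in a Kundt spacetime with $\BR$ of negative boost order and $R_{ab}\propto\ell_a\ell_b$.
\begin{enumerate}[label=(K\arabic*)]
\item All $\nabla^{(k)}\BR$ have negative boost order \cite{CMPP}. Every form constructed from them vanishes \cite[lemma~B.5]{KO}.
\item The Levi-Civita derivative of a 1-balanced tensor is 1-balanced (\cite{HOP}; see also \cite[lemma~B.2]{KO}).
\item If $F$ is a real form of negative boost order, every symmetric rank-2 contraction of $F\otimes\nabla^{(k)}\BR$ vanishes \cite[lemma~B.6]{KO}. If, moreover, $F$ is closed and co-closed and $\nabla F$ is 1-balanced, then every symmetric rank-2 tensor of order greater than two constructed from $F$ and its derivatives vanishes \cite[lemma~B.7]{KO}.
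\end{enumerate}
The next lemma adapts appendix~D of \cite{KO} to our matter content (cf.\ also \cite{Kuc}).

\begin{lemma}\label{balanced}
Under condition (iv) of theorem~\ref{main}, each $F^A$ is closed and co-closed, and $\nabla^{(k)}F^A$ is 1-balanced for all $k\ge1$.
\end{lemma}

\begin{proof}
By \eqref{cond}, $\nabla F^A=\ell\otimes\nabla_nF^A$. The form $\nabla_nF^A$ is null because $\ell$ is recurrent. Thus $F^A$ is closed and co-closed, and $\nabla F^A$ has only components of b.w.\ $-2$.

Since $\ell$ is closed, $[\ell,n]$ is orthogonal to $\ell$. Hence $\nabla_\ell\nabla_nF^A$ equals the curvature, evaluated on $(\ell,n)$, acting on $F^A$. The Riemann contribution is a form of boost order at most $-2$, so it is zero. The Yang-Mills curvature vanishes on $(\ell,n)$. The components of $\nabla F^A$ are therefore independent of $r$, which settles $k=1$.

In the gauge of appendix~\ref{app_kundt}, the gauge covariant derivative differs from the Levi-Civita derivative by $\ell\otimes[a,\,\cdot\,]$, with $\partial_ra=0$. This term preserves 1-balancedness, and induction with (K2) completes the proof.
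\end{proof}

\end{document}
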